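# Universal Magnetic-Moment Dependence of Level Repulsion in Chaotic Feshbach Spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** In $^{162}$Dy, Feshbach resonances with a typical differential magnetic moment were recently found to repel each other more than those with a small one, which was attributed to coexisting regular and chaotic states. Here, we derive the joint distribution of resonance positions and moments in a random-matrix model with many unequal channels. After rescaling, it depends on a single number, which tends to $1/3$ when each channel is weakly coupled. We prove that the Brody parameter of a sliding moment window is largest at the center and decreases monotonically toward both edges. Under an explicit condition it is exactly zero, although the complete spectrum has Wigner–Dyson statistics. The theory accounts for the observed trend and the Poisson-like edge without regular states, though not for the size of the central value. It also predicts a correlation between neighboring moments that can distinguish the two interpretations.

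---

Collisions of magnetic lanthanide atoms couple a large number of spin and rotational channels [1]. The resulting Feshbach spectra of erbium, dysprosium and thulium are dense and display level repulsion [2–4].

Theory has addressed the role of missed resonances [5], higher-order spacing ratios [6], the distribution of scattering lengths [7] and individual halo states [8]. McCann, Bohn and Augustovičová computed the distribution of molecular magnetic moments at zero field and found that the moment of a state is related to its degree of mixing [9]. These works do not give the joint statistics of moments and resonance positions.

Veschambre *et al.* have now measured these statistics [10]. They located 128 resonances of $^{162}$Dy and obtained the differential magnetic moment $\delta\mu$ for 83 of them. A subset of 28 resonances near the mean moment gave a Brody parameter $\beta=0.69(25)$, and 28 near the lower edge gave $\beta=0.03(16)$. A decrease at the upper edge was seen tentatively. They interpreted the low-moment states as regular and suggested that such coexistence is generic.

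Selecting levels, however, changes their statistics. Random selection moves a Wigner–Dyson spectrum toward the Poisson limit [11]. Selection by an eigenstate property need not even be random, because nearby states share components. This is known from doorway states in nuclei [12] and from the overlap of eigenfunctions near the Anderson transition [13].

In this Letter, we extend the comparison of two subsets to a law valid for every moment window, within a statistical multichannel model. We obtain the full limiting distribution of positions and moments, prove that level repulsion weakens monotonically from the center to either edge, and give a condition for $\beta$ to vanish. The proofs are in the Supplemental Material. We report no new data and use only the numbers published in Ref. [10].

We consider $N$ closed channels. Channel $a$ has a differential moment $\mu_a\ge0$ and a vibrational density of states $\nu_a$. At energy $E$ from threshold and field $B$, its vibrational phase is

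$$\phi_a=\phi_a^0+2\pi\nu_a(E-\mu_aB),\tag{1}$$

where the $\phi_a^0$ are independent and uniform. The channels are mixed by a matrix $S$ from the circular orthogonal ensemble (COE). Channel $a$ enters the mixing region with probability $0<T_a\le1$ per vibration, as in the standard description of a chaotic scatterer with imperfect coupling [14]. Bound states satisfy

$$\det(1-U)=0,\qquad U=e^{i\chi/2}Se^{i\chi/2},\qquad e^{i\chi_a}=\frac{e^{i\phi_a}-\gamma_a}{1-\gamma_ae^{i\phi_a}},\tag{2}$$

with $\chi={\rm diag}(\chi_a)$ and $\gamma_a=\sqrt{1-T_a}$. The resonances $B_i$ are the solutions at $E=0$. Differentiating the eigenphase of $U$ gives their slopes $dE/dB$,

$$\delta\mu_i=\frac{\sum_aw_a\mu_ay_a\psi_{ia}^2}{\sum_aw_ay_a\psi_{ia}^2},\qquad y_a=\frac{d\chi_a}{d\phi_a}=\frac{T_a}{|1-\gamma_ae^{i\phi_a}|^2}.\tag{3}$$

Here $\psi_i$ is the real eigenvector of $U$ with eigenvalue one, $w_a=\nu_a/\nu$ and $\nu=\sum_a\nu_a$. Averages $\langle\cdot\rangle$ are over $S$ and the phases, and the ensemble is stationary in $B$.

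We define $\bar\mu=\sum_aw_a\mu_a$ and

$$\sigma^2=\sum_aw_a^2(\mu_a-\bar\mu)^2\left(\frac6{T_a}-4\right),\qquad \rho=\frac13\left(1-\frac{\sigma_0^2}{\sigma^2}\right),\tag{4}$$

where $\sigma_0$ is the value of $\sigma$ when all $T_a=1$. Thus $0\le\rho<1/3$, and equal couplings give $\rho=(1-T)/(3-2T)$. The chaotic many-channel limit is $N\to\infty$ with

$$\varepsilon\ln^2N\to0,\qquad \varepsilon\bar\mu/\sigma\to0,\qquad \varepsilon=\max_a(w_a/T_a),\tag{5}$$

while $\mu_a/\bar\mu$ stays bounded and $\rho$ converges. Small $\varepsilon$ means that every vibrational level is spread over many eigenstates. The channel parameters are otherwise arbitrary.

We first describe the complete spectrum near a field $B_0$, using $t_i=\nu\bar\mu(B_i-B_0)$ and $z_i=(\delta\mu_i-\bar\mu)/\sigma$. In the limit (5), on any bounded interval of $t$, the pairs $(t_i,z_i)$ converge in distribution to the following process. The $t_i$ are the levels of the Gaussian orthogonal ensemble (GOE) at unit density, and

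$$z_i=Y+\sqrt{1-\rho}\,\zeta_i.\tag{6}$$

The $\zeta_i$ are standard normal variables, $Y$ is a centered normal variable of variance $\rho$, and all are independent of each other and of the positions. The spectrum is therefore fully chaotic, but nearby resonances share a common shift of their moments.

We now sort the resonances by moment. By Eq. (6), the normalized pair correlation of two resonances with the same $z$ is the GOE function times the ratio of a bivariate normal density to its marginals:

$$R_2(t;z)=R_2^{\rm GOE}(t)\,\frac{e^{\rho z^2/(1+\rho)}}{\sqrt{1-\rho^2}}.\tag{7}$$

Close pairs are rarest at the center. For $\rho\to1/3$, the extra factor becomes $1.06\,e^{z^2/4}$, whatever the atomic species.

To treat the observable of Ref. [10], we select a window $z_-\le z\le z_+$ that contains a fraction $0<p<1$ of the resonances and has mean $\bar z$. Each resonance is also detected independently with probability $f$, so that a fraction $\bar q=fp$ is retained. The spacings $s$ of the subset are scaled by its mean density. We define $\beta$ as the maximizer on $[0,1]$ of

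$$\mathcal L(\beta)=\langle\ln P_\beta(s)\rangle,\qquad P_\beta(s)=\alpha(\beta+1)s^\beta e^{-\alpha s^{\beta+1}},\tag{8}$$

with $\alpha=\Gamma\big(\frac{\beta+2}{\beta+1}\big)^{\beta+1}$. This is the large-sample form of the estimator used in Ref. [10].

Our main result holds for the process (6) with any $\rho>0$, $p$ and $f$.

*(i) As the window slides from the center toward either edge at fixed $p$, the pair correlation and the probability of finding an interval empty both increase strictly, at every nonzero distance.*

*(ii) Along the same path $\beta$ never increases, and it decreases strictly as long as $0<\beta<1$.*

*(iii) The Brody parameter is exactly zero whenever*

$$\rho\,\bar z^2\ln2\ \ge\ \bar q\left(1-\tfrac12\ln\bar q\right).\tag{9}$$

A central maximum of $\beta$ with a Poisson value at the edge therefore does not require regular states. The decrease at the upper edge follows as well, without any detection bias.

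The moments themselves provide a second diagnostic. Equation (6) gives nearby moments the correlation coefficient $\rho$. This relation has an exact counterpart outside the limit (5). Suppose that all channels share the same $T$ and the same product $\nu_a\mu_a$, and let $V$ be the variance of the $N$ numbers $1/\mu_a$. For every $N\ge2$ and every $T$, pairs of resonances with vanishing separation obey

$${\rm Corr}\left(\frac1{\delta\mu_1},\frac1{\delta\mu_2}\right)=\frac13\left[1-\frac{2V}{(N-1)\,{\rm Var}(1/\delta\mu_1)}\right],\tag{10}$$

where the last variance is taken over such pairs. In contrast, independent regular and chaotic families [15] give $\langle z_1z_2\rangle\le0$ at every separation, provided that moments are independent of positions within each family. The sign of the correlation thus separates the two pictures.

The mechanism can be read from Eq. (3). The amplitudes $\psi_{ia}$ change from one resonance to the next. The factor $y_a$ changes slowly, and peaks when a vibrational level of channel $a$ approaches threshold. Such a level acts as a doorway and pulls all nearby moments toward $\mu_a$. Indeed, the common shift is $Y(B)=\sum_aw_a(\mu_a-\bar\mu)y_a/\sigma$. It changes the population of an edge window to first order, but that of the central window only to second order. Edge resonances therefore come in bunches, which masks their repulsion.

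For $^{162}$Dy, the published means imply a width $\sigma\gtrsim3.1\,\mu_B$, while a rough count of channels gives $\sigma_0\approx1.3\,\mu_B$. This suggests $\rho\approx0.28$ or slightly more, without any fit to spacing data. For windows of 28 resonances, the pair correlation then exceeds the GOE value by 4% at the center and by 34% at the edge. For an edge window of 20 resonances, Eq. (9) gives $\beta=0$ once $\rho\ge0.27$. Reference [10] finds $\beta$ consistent with zero for such narrow edge windows.

This comparison has limits. First, the theory does not reproduce the size of the central value. It requires a spacing variance of at least $1-\bar q=0.78$, which is that of a Brody distribution with $\beta\approx0.13$. The measured $0.69(25)$ is about two standard deviations higher and, if confirmed, would need structure beyond this model. Second, the gap ratio is insensitive to slow density changes, so our result does not explain its reported variation. Third, the measured global value $\beta=0.53(10)$ is below the GOE value, which points to missed resonances or incomplete mixing. We have not bounded the corrections at the estimated $\varepsilon\approx0.03$, and the model omits selection rules and halo states. We therefore do not claim that dysprosium has no regular states.

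In conclusion, moment-dependent level repulsion arises throughout a broad class of chaotic multichannel spectra, and one parameter controls it. Since $\bar\mu$ does not depend on the couplings, the maximum of $\beta$ should follow the mean channel moment when the species or the entrance channel is changed. A more immediate test needs no new experiment. The 83 measured moments determine the correlation between neighbors with a standard error of about $0.11$, to be compared with a predicted value of up to $0.3$.

---

# Supplemental Material

## Joint law of positions and moments

We prove Eq. (6) by comparing the resonances with the eigenphases of $U$ at one field. A similar comparison is used for quantum graphs with nearly equal bond lengths [16].

We need three standard properties of the COE [17]:

- It is invariant under $S\to W^TSW$ for unitary $W$. At each field, $U$ is therefore a COE matrix independent of the phases.
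- Its real eigenvectors $\psi_j$ form a Haar-distributed orthogonal matrix, independent of the eigenphases $\theta_j$.
- The points $x_j=N\theta_j/2\pi$, taken modulo $N$, have unit density and converge to the GOE level process. Their pair density at distance $x$ is at most $C\min(|x|,1)$, uniformly in $N$.

We work on $0\le t\le\ell$. Constants $C$ depend only on $\ell$ and on the bound for $m_a=\mu_a/\bar\mu$. From Eq. (3), $y_a=1+2\sum_{k\ge1}\gamma_a^k\cos k\phi_a$, and

$$\langle y_a\rangle=1,\qquad\langle y_a^2\rangle=\frac2{T_a}-1,\qquad y_a\le\frac4{T_a},\qquad\left|\frac{dy_a}{d\phi_a}\right|\le\frac{2y_a}{T_a}.\tag{S1}$$

For real coefficients $c_a$, define

$$F_{jk}[c]=N\sum_aw_ac_ay_a\psi_{ja}\psi_{ka},\qquad\|c\|^2=\sum_aw_a^2c_a^2\langle y_a^2\rangle.$$

Let $h_a=(\mu_a-\bar\mu)/\sigma$. Then $\|1\|^2\le2\varepsilon$, $\|m\|^2\le C\varepsilon$ and $\|h\|^2\le1/2$. A resonance occurs when some $x_j=0$, and its moment is $z=F_{jj}[h]/F_{jj}[1]$.

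*Motion of the eigenphases.* The unitary family $U(t)$ is analytic, so its eigenphases and eigenvectors can be followed smoothly. Its spectrum is almost surely simple for almost every $t$. We have $\dot U=-i\pi(LU+UL)$ with $L={\rm diag}(w_am_ay_a)$. First-order perturbation theory gives $\dot x_j=-F_{jj}[m]\le0$ and

$$\dot F_{jj}[c]=N\sum_aw_ac_a\dot y_a\psi_{ja}^2-\frac{2\pi}N\sum_{k\ne j}F_{jk}[c]F_{jk}[m]\cot\frac{\pi(x_j-x_k)}N.\tag{S2}$$

For a fixed real diagonal matrix $D$, the Haar average of $N\psi_j^TD\psi_k$ is $\delta_{jk}{\rm tr}D$, and its variance is at most $2\,{\rm tr}D^2$. Averaging also over the phases,

$$\langle F_{jj}[c]\rangle=\sum_aw_ac_a,\qquad{\rm Var}\,F_{jj}[c]\le3\|c\|^2,\qquad\langle F_{jk}[c]^2\rangle\le2\|c\|^2\quad(j\ne k).\tag{S3}$$

These relations also hold conditionally on the eigenphases. In particular, $\langle|\dot x_j+1|\rangle\le C\sqrt\varepsilon$.

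The $\dot y_a$ have zero mean and are independent of each other and of $U$. By Eq. (S1), they satisfy $|\dot y_a|\le C\varepsilon y_a$. The first term of Eq. (S2) thus has mean square at most $C\varepsilon^2\|c\|^2$.

In the second term, the Cauchy–Schwarz inequality gives $\langle|F_{jk}[c]F_{jk}[m]|\rangle\le C\sqrt\varepsilon\,\|c\|$. The pair-density bound gives

$$\Big\langle\sum_{j:\,|x_j|\le\ell+1}\ \sum_{k\ne j}\frac1N\Big|\cot\frac{\pi(x_j-x_k)}N\Big|\Big\rangle\le C\int_0^{N/2}\frac{\min(x,1)}x\,dx\le C\ln N.$$

It follows that

$$I=\sum_j\int_0^\ell dt\;\mathbf 1_{|x_j|\le\ell+1}\left(|\dot x_j+1|+|\dot F_{jj}[1]|+|\dot F_{jj}[h]|\right)\tag{S4}$$

satisfies $\langle I\rangle\le C\sqrt\varepsilon\ln N\to0$.

*Reduction to one field.* Fix $0<\eta<1$. By Markov's inequality, $I<\eta$ with probability tending to one. On this event, consider a branch that starts in $[0,\ell]$ or vanishes at some $t\in[0,\ell]$. While it stays in the strip $|x|\le\ell+1$, it deviates by less than $\eta$ from uniform motion at velocity $-1$. It therefore cannot leave the strip for $0\le t\le\ell$. Being analytic and monotone, it vanishes at most once.

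The resonances in $[0,\ell]$ are then in one-to-one correspondence with the points $x_j(0)\in[0,\ell]$. The only exception occurs when some $x_j(0)$ lies within $\eta$ of an endpoint, which has probability at most $4\eta$. Corresponding positions differ by less than $\eta$, and so do the values of $F_{jj}[1]$ and $F_{jj}[h]$.

Since $\eta$ is arbitrary, it suffices to work at $t=0$. There the $x_j$ converge to the GOE process and are independent of all the $F_{jj}$ and of $Y$. Moreover, $F_{jj}[1]\to1$ in probability by Eq. (S3).

*Distribution of the moments.* For a fixed number $n$ of eigenvectors, we can write $\sqrt N(\psi_1,\dots,\psi_n)=\Xi Q^{-1/2}$. Here $\Xi$ is an $N\times n$ matrix of independent standard normal entries $\xi_{aj}$, and $Q=\Xi^T\Xi/N$ tends to the identity. Hence

$$F[h]=Q^{-1/2}XQ^{-1/2},\qquad X_{jk}=\sum_aw_ah_ay_a\xi_{aj}\xi_{ak}.$$

The entries of $X$ have bounded variance, and zero mean because $\sum_aw_ah_a=0$. Thus $F_{jj}[h]-X_{jj}\to0$ in probability.

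With $Y=\sum_aw_ah_ay_a$, the vector $(Y,X_{11},\dots,X_{nn})$ is a sum of independent channel contributions. For $j\ne k$, Eqs. (4) and (S1) give

$${\rm Var}\,X_{jj}=\sum_aw_a^2h_a^2\left(3\langle y_a^2\rangle-1\right)=1,$$

$${\rm Var}\,Y=\langle YX_{jj}\rangle=\langle X_{jj}X_{kk}\rangle=\sum_aw_a^2h_a^2\left(\langle y_a^2\rangle-1\right)=\rho.\tag{S5}$$

The third absolute moments of the centered contributions sum to at most

$$C\sum_aw_a^3|h_a|^3\langle y_a^3\rangle\le C\|h\|^2\max_a\frac{w_a|h_a|}{T_a}\le C\frac{\varepsilon\bar\mu}\sigma\to0.$$

Lyapunov's central limit theorem gives a Gaussian limit with the covariances (S5), which is Eq. (6). ∎

## Ordering of the moment-resolved statistics

Given $Y$, each resonance of the process (6) is retained independently with probability

$$q(Y)=f\int_{z_-}^{z_+}g_{1-\rho}(z-Y)\,dz,\qquad\langle q\rangle=\bar q,\tag{S6}$$

where $g_v$ is the centered normal density of variance $v$.

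*Convex functions of $q$.* Let $\Psi$ be strictly convex and continuously differentiable on $[0,1]$. We show that $\langle\Psi(q)\rangle$ increases strictly as the window leaves the center. This is a relative of Borell's theorem that half-spaces maximize Gaussian noise stability [18], which we do not need here.

Write $z_\pm=z_0\pm b$. By symmetry we may take $z_0>0$. Let $u$ be the normal probability below $z_-$, so that $dz_\pm/du=1/g_1(z_\pm)$ at fixed $p$. Differentiating Eq. (S6) and using Bayes' rule,

$$\frac d{du}\langle\Psi(q)\rangle=f\left[\langle\Psi'(q)\,|\,z=z_+\rangle-\langle\Psi'(q)\,|\,z=z_-\rangle\right].\tag{S7}$$

Given $z$, the variable $Y$ is normal with mean $\rho z$ and variance $\rho(1-\rho)$. Both $q$ and $\Psi'(q)$ are strictly decreasing functions of $|Y-z_0|$, and Gaussian convolution preserves this property. Hence $\langle\Psi'(q)|z\rangle$ decreases strictly with $|\rho z-z_0|$. Since

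$$|\rho z_+-z_0|=|\rho b-(1-\rho)z_0|<\rho b+(1-\rho)z_0=|\rho z_--z_0|,$$

the derivative (S7) is positive. Half-infinite windows follow by continuity.

*Proof of (i).* The pair correlation of the subset is $R_2^{\rm GOE}(t)\langle q^2\rangle/\bar q^2$. The probability that an interval of scaled length $s$ is empty is $\mathcal E(s)=\langle(1-q)^{\mathcal N}\rangle$, where $\mathcal N$ counts the GOE levels in a length $s/\bar q$. After averaging over $\mathcal N$, which is at least two with positive probability, this is the mean of a strictly convex function of $q$. Both quantities therefore increase strictly. ∎

*Proof of (ii).* A spacing of the subset is a sum of $J$ consecutive GOE spacings. Here $J$ is geometric with parameter $q(Y)$, and the law of $Y$ carries the weight $q/\bar q$. Minkowski's inequality gives $\langle s^{5/2}\rangle\le{\rm const}\times\langle q^{-3/2}\rangle$, which is finite for $\rho<2/5$. The bounded pair correlation makes $\langle|\ln s|\rangle$ finite. All averages below therefore exist.

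A stationary sequence of unit density with spacing distribution $P$ satisfies $\mathcal E(s)=\int_s^\infty(s'-s)P(s')\,ds'$. Taylor's formula then gives, for smooth concave $\Lambda$,

$$\langle\Lambda(s)\rangle=\Lambda(1)+\int_0^\infty\Lambda''(s)\left[\mathcal E(s)-\max(1-s,0)\right]ds.\tag{S8}$$

Set $k=\beta+1\in[1,2]$, $\lambda(k)=\ln\alpha=k\ln\Gamma(1+1/k)$ and $v=\alpha s^k$. Then $\mathcal L'(\beta)=\langle\Lambda(s)\rangle$ with

$$\Lambda(s)=\frac1k+(\lambda'+\ln s)(1-v).$$

We have $k(\lambda'+\ln s)=\ln v-\omega$, where $\omega=(\ln\Gamma)'(1+1/k)<1$. Differentiating twice,

$$s^2\Lambda''(s)=-1-v\left[2k-1-(k-1)\omega\right]-(k-1)\,v\ln v\le-1+e^{-1}<0.\tag{S9}$$

By (i) and Eq. (S8), $\mathcal L'(\beta)$ decreases strictly at each $\beta\in[0,1]$ as the window moves outward.

Finally, $0<(\ln\Gamma)''(1+x)<1/x$ implies $0<\lambda''<k^{-2}$, so that

$$\mathcal L''=-k^{-2}+\lambda''(1-\langle v\rangle)-\langle v(\lambda'+\ln s)^2\rangle<0.$$

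The maximizer is thus unique. It cannot increase when $\mathcal L'$ is lowered, and it decreases strictly when it lies inside $(0,1)$. ∎

## Vanishing of the Brody parameter

Since $\mathcal L$ is concave, $\beta=0$ exactly when $\mathcal L'(0)\le0$. This condition reads

$$K\equiv\langle(s-1)\ln s\rangle\ge1.$$

Given $Y$ and $J$, the mean of $s$ is $\bar qJ$. The function $(s-1)\ln s$ is convex, so Jensen's inequality bounds $K$ from below by the mean of $(\bar qJ-1)\ln J$ over spacings. We have used here that $\bar qJ$ has unit mean.

At fixed $q$, define

$$H(q)=\langle\ln J\rangle_q=\sum_{n\ge1}(1-q)^n\ln(1+1/n),\qquad\kappa(q)=-qH'(q)=\langle J\ln(1+1/J)\rangle_q.$$

Differentiating the geometric weights gives $q\langle J\ln J\rangle_q=H+(1-q)\kappa$. With averages now taken over the unweighted law of $Y$,

$$K\ge\langle(1-q)\kappa(q)\rangle-{\rm Cov}\left(q/\bar q,\,H(q)\right).\tag{S10}$$

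For the first term, $n\ln(1+1/n)\ge1-1/(2n)$ gives $(1-q)\kappa\ge1-q+\frac12q\ln q$. This bound is convex in $q$, so its mean is at least its value at $\bar q$.

For the second term, $\kappa\ge\ln2$ shows that $H(q)+(\ln2)\ln q$ is nonincreasing. Its covariance with $q$ is therefore nonpositive, and

$$K\ge1-\bar q+\tfrac12\bar q\ln\bar q+(\ln2)\,{\rm Cov}(q/\bar q,\,\ln q).\tag{S11}$$

The last covariance is the sum of the two relative entropies between the law of $Y$ and the same law weighted by $q/\bar q$. The means of $Y$ under these laws differ by $\rho\bar z$.

The function $q(Y)$ is log-concave, as a convolution of log-concave functions. Both laws thus have densities $e^{-\Phi}$ with $\Phi''\ge1/\rho$, and so do their exponential tilts. Any such density has variance at most $\rho$ [19]. Hence $\ln\langle e^{\tau(Y-\langle Y\rangle)}\rangle\le\rho\tau^2/2$ under either law.

By the Gibbs variational inequality, each relative entropy is at least $\max_\tau(\tau\rho\bar z-\rho\tau^2/2)=\rho\bar z^2/2$. Therefore

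$$K\ge1-\bar q+\tfrac12\bar q\ln\bar q+\rho\bar z^2\ln2,$$

which proves (iii). ∎

Applying the same Jensen step to $s^2$ gives $\langle s^2\rangle\ge\bar q\,\langle2/q-1\rangle\ge2-\bar q$. This is the bound ${\rm Var}\,s\ge1-\bar q$ used in the main text.

## Moment correlations at arbitrary coupling

Let $T_a=T$ and $\nu_a\mu_a=n_0$ for all channels, with $V>0$. Equation (2) is equivalent to $\det(1-Se^{i\chi})=0$. Multiplying on the right by $1-\gamma e^{i\phi}$ turns it into

$$\det(1-S_Te^{i\phi})=0,\qquad S_T=(1+\gamma S)^{-1}(S+\gamma).$$

The numbers $2\pi n_0B_i$ are therefore, modulo $2\pi$, the eigenphases of $W=e^{i\phi^0/2}S_Te^{i\phi^0/2}$. In terms of the real eigenvectors of $W$, the moments are $1/\delta\mu_i=\sum_a\psi_{ia}^2/\mu_a$.

The map $S\to S_T$ is a diffeomorphism of the symmetric unitary matrices. Thus $W$ has a continuous positive density relative to the COE, and this density is invariant under permutations of the channels.

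Condition on the difference of two eigenphases and let it tend to zero. In this limit $W$ is unchanged by rotations of $(\psi_1,\psi_2)$ in their plane, and so is the Haar measure. Each pair $(\psi_{1a},\psi_{2a})$ is then isotropic. The angular means of $\cos^4$ and $\cos^2\sin^2$ are $3/8$ and $1/8$, so the overlaps $I_{ij}=\langle\sum_a\psi_{ia}^2\psi_{ja}^2\rangle$ obey $I_{12}=I_{11}/3$. This ratio is known for close levels of disordered systems [13].

Permutation symmetry and normalization give $\langle\psi_{ia}^2\rangle=1/N$ and

$$\langle\psi_{ia}^2\psi_{ja}^2\rangle=\frac{I_{ij}}N,\qquad\langle\psi_{ia}^2\psi_{jb}^2\rangle=\frac{1-I_{ij}}{N(N-1)}\quad(a\ne b).$$

Therefore

$${\rm Cov}\left(\frac1{\delta\mu_i},\frac1{\delta\mu_j}\right)=V\,\frac{NI_{ij}-1}{N-1}.\tag{S12}$$

Eliminating $I_{11}$ between the variance and the covariance gives Eq. (10). ∎

For comparison, consider independent stationary families with density fractions $f_k$, mean scaled moments $\bar z_k$ and pair correlations $R_k(t)\le1$. This includes Poisson and GOE sequences. If moments are independent of positions within each family, the mean of $z_1z_2$ over pairs at separation $t$ is a positive multiple of

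$$\sum_{k\ne l}f_kf_l\bar z_k\bar z_l+\sum_kf_k^2\bar z_k^2R_k(t)=-\sum_kf_k^2\bar z_k^2\,[1-R_k(t)]\le0,\tag{S13}$$

where we used $\sum_kf_k\bar z_k=0$.

## Estimates for $^{162}$Dy

This section contains estimates rather than proofs.

The 83 moments of Ref. [10] have mean $10.7\,\mu_B$, and 28 of them have mean $6.4\,\mu_B$. The sample variance is at least the variance between these 28 and the remaining 55, which is $(28/55)(4.3\,\mu_B)^2=9.4\,\mu_B^2$.

The resonance density is $\nu\bar\mu\approx4.4\,{\rm G}^{-1}$, which gives $\nu\approx0.29\,{\rm MHz}^{-1}$. Van der Waals scaling puts the vibrational spacings near threshold at a few hundred MHz [20]. Taking 300 MHz gives about 90 channels of equal weight. For the spread of their moments we use $8.6\,\mu_B$, the value found for uncoupled zero-field states in Ref. [9]. Then $\sigma_0^2\approx2(8.6\,\mu_B)^2/90\approx1.6\,\mu_B^2$. With $\sigma^2=9.4\,\mu_B^2$, we obtain $\rho\approx0.28$, $T\approx0.4$ and $\varepsilon\approx0.03$.

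The range of the moment correlation follows from the Fourier series of $y_a$:

$$\langle Y(B)Y(B+d)\rangle=2\sum_aw_a^2h_a^2\sum_{k\ge1}(1-T_a)^k\cos(2\pi k\nu_a\mu_ad).\tag{S14}$$

For small $T_a$, each channel contributes a Lorentzian peak of half-width $T_a/(2\pi\nu_a\mu_a)$. This is about five mean spacings, or roughly 1 G, so a quadratic unfolding over 30 G does not remove the bunching. The range is comparable to the spacing within a subset, so the limit (5) probably overstates the effect on $\beta$ in dysprosium.

The enhancement of the pair correlation follows from Mehler's expansion,

$$\frac{\langle q^2\rangle}{\bar q^2}=1+\sum_{k\ge1}\frac{\rho^k}{k!}\left(\overline{{\rm He}_k(z)}\right)^2,\tag{S15}$$

where ${\rm He}_k$ are the Hermite polynomials and the bar denotes the mean over the window. For $p=28/83$, the central window is $|z|\le0.436$ and the edge window is $z\le-0.420$. At $\rho=0.28$, Eq. (S15) gives $1.04$ and $1.34$, respectively.

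For the edge window with $p=20/83$, we have $\bar z^2=1.67$. We treat the 83 characterized resonances as a random sample of the 128, so that $\bar q=20/128$. Condition (9) becomes $1.159\,\rho\ge0.301$, which holds for $\rho\ge0.27$. Further randomly missed resonances would lower $\bar q$ and make the condition easier to satisfy.
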